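\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Prob}[Th]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\w}{\operatorname{w}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\begin{document}

\title[$\F_q$-zeros of sparse polynomials in any dimension]
{$\F_q$-zeros of sparse polynomials\\ and toric codes in any dimension}
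\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{sparse polynomials, toric codes, Minkowski length, Albanese variety}
\subjclass[2020]{Primary 11T06, 52B20; Secondary 11G25, 14M25, 14G50}

\begin{abstract}
Let $P\subseteq[0,q-2]^n$ be an $n$-dimensional lattice polytope. We show that the largest number of zeros in $(\F_q^*)^n$ of a non-zero polynomial supported in $P$ is
$Lq^{n-1}+2\tau q^{n-3/2}+O_n(\Vol(P)q^{n-2})$.
Here $L$ is the Minkowski length of $P$, and $\tau$ is the largest number of triangles with an interior lattice point in a maximal Minkowski decomposition in $P$. There is no further condition on the size or the characteristic of the field. We also prove that the largest value of $\tau$ in dimension $n$ is $\floor{2n/3}$. For $n=3$ we extend the bound of Meyer, Soprunov, and Soprunova to all characteristics and, for $q$ above an absolute constant, to all polynomials supported in $P$.
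\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Lang and Weil \cite{LW}, an absolutely irreducible polynomial in $n$ variables over $\F_q$ has $q^{n-1}+O(q^{n-3/2})$ zeros. The explicit forms of this estimate in \cite{GL,CM,Sl} measure a polynomial by its degree. For a sparse Laurent polynomial $f\in\F_q[x_1^{\pm1},\dots,x_n^{\pm1}]$ a finer measure is the {\it Newton polytope} $P_f$, the convex hull of its exponent vectors. Write $N_f$ for the number of zeros of $f$ in $(\F_q^*)^n$, and for a lattice polytope $P\subset\R^n$ put
$$\cL_P=\{f : P_f\subseteq P\},\qquad N_P=\max\{N_f : 0\neq f\in\cL_P\}.$$
Motivated by coding theory, Meyer, Soprunov, and Soprunova \cite[Problem 1.3]{MSS} asked the following.

\begin{Prob}\label{Pr:all}
Bound $N_P$, sharply if possible, using the geometry of $P$.
\end{Prob}

Since $P_{fg}=P_f+P_g$, the first invariant to consider is the {\it Minkowski length} $L=L(P)$. It is the largest number of positive-dimensional lattice polytopes whose sum lies in $P$, and such a sum with $L$ terms is a {\it maximal decomposition} in $P$. The second invariant is the normalized volume $\Vol(P)$.

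\begin{Ex}[cf.\ {\cite[Example 1.2]{MSS}}]\label{Ex:b}
Let $b$ divide $q-1$ and let $f=(1-x)+z(1-xy^b)$. Then $P_f$ is a tetrahedron with $L=1$ and volume $b$. The two binomials have $q-1$ zeros each in $(\F_q^*)^2$, and $b$ of these are common. Hence $N_f=(q-1)^2+(b-2)q+2$.
\end{Ex}

For $n=2$, Little and Schenck \cite{LS} showed that over large fields more factors give more zeros. Soprunov and Soprunova \cite{SS} then proved $N_P\leq L(q-1)+\floor{2\sqrt q}-1$ for $q$ above a threshold quadratic in the area. For $n=3$, building on Whitney's thesis \cite{Wh}, the main theorem of \cite{MSS} gives
\begin{equation}\label{e:MSS}
N_f\leq L(q-1)^2+2(q-1)(\floor{2\sqrt q}-1)
\end{equation}
under three assumptions: $f$ has $L$ absolutely irreducible factors, the characteristic exceeds $41$, and $q\geq(c+\sqrt{c^2+1})^2$ with $c=(\Vol(P)-3L+3)/8$. (The rounding needs a small correction, see Remark~\ref{R:floor}.) To cover all $f\in\cL_P$, \cite[Theorem 6.4]{MSS} needs $q$ of order at least $d^4/L$, where $d$ is the largest degree in $\cL_P$. We know of no comparable result for general polytopes of dimension $n\geq4$.

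\subsection{Approach and results}
Call a lattice triangle {\it exceptional} if it is unimodularly equivalent to the triangle $T_0$ with vertices $e_1,e_2,-e_1-e_2$. Let $\tau(P)$ be the largest number of exceptional summands in a maximal decomposition in $P$. Our answer to Problem~\ref{Pr:all} uses none of the three assumptions, holds in every dimension, and comes with a matching lower bound.

\begin{Th}\label{T:main}
For each $n\geq2$ there is a constant $C_n$ with the following property. Let $P\subset\R^n$ be an $n$-dimensional lattice polytope, $L=L(P)$, $\tau=\tau(P)$, and let $q$ be any prime power.
\begin{enumerate}
\item $N_P\leq Lq^{n-1}+2\tau q^{n-3/2}+C_n\Vol(P)q^{n-2}$.
\item If $P$ contains no lattice segment of lattice length $q-1$, for instance if $P\subseteq[0,q-2]^n$, then
$$N_P\geq Lq^{n-1}+2\tau q^{n-3/2}-C_n\Vol(P)q^{n-2}.$$
\item If $q\geq C_n\Vol(P)$ and $0\neq f\in\cL_P$ has fewer than $L$ absolutely irreducible factors, counted with multiplicity, then $N_f<N_P$ and $N_f\leq L(q-1)^{n-1}$.
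\end{enumerate}
\end{Th}

For $n\geq3$ the error term has the best possible order. Indeed, the iterated unit pyramid over the tetrahedron of Example~\ref{Ex:b} has $L=1$, $\tau=0$, and volume $b$. The next result identifies the factor $2$ in \eqref{e:MSS} in every dimension.

\begin{Th}\label{T:tau}
The maximum of $\tau(P)$ over all $n$-dimensional lattice polytopes $P$ is $\floor{2n/3}$.
\end{Th}

For $n=3$ we also obtain a bound without an error term.

\begin{Th}\label{T:three}
Let $m$ stand for either $\floor{2\sqrt q}$ or $2\sqrt q$. Let $P\subset\R^3$ be a $3$-dimensional lattice polytope of Minkowski length $L$ such that
\begin{equation}\label{e:threshold}
(\Vol(P)-3L+3)\,q\leq 2m(q-1).
\end{equation}
Then, in any characteristic,
$$N_f\leq L(q-1)^2+2(q-1)(m-1)$$
for every $f\in\cL_P$ with $L$ absolutely irreducible factors. If $q$ exceeds an absolute constant, the same holds for every non-zero $f\in\cL_P$.
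\end{Th}

For $m=2\sqrt q$, condition \eqref{e:threshold} is exactly the threshold of \cite{MSS}. We do not compute $C_n$ or the constant in Theorem~\ref{T:three}.

Section~\ref{S:tau} proves Theorem~\ref{T:tau} by studying a binary code attached to a sum of exceptional triangles. In Section~\ref{S:high} we show that, for $n\geq 3$, the coefficient of $q^{n-3/2}$ in the Lang--Weil estimate is $O_n\big(\sqrt{(L-1)\Vol(P)}\big)$. The main point is that it vanishes when $L=1$, however singular the hypersurface is. This replaces the classification of such polytopes used in \cite{Wh,MSS}. Section~\ref{S:curves} treats bivariate factors by the St\"ohr--Voloch method, which covers the fields that are too small for the Hasse--Weil bound. Theorems~\ref{T:main} and~\ref{T:three} are proved in Sections~\ref{S:main} and~\ref{S:three}.

\subsection{Application to toric codes}
The {\it toric code} $\mathcal C_P$, introduced by Hansen \cite{Ha}, consists of the vectors of values on $(\F_q^*)^n$ of the elements of $\cL_P$. When $P\subseteq[0,q-2]^n$ its minimum distance is $(q-1)^n-N_P$. Since $L(P)\leq\Vol(P)$ by Lemma~\ref{L:vol} below, we get the following.

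\begin{Cor}
For $n\geq2$, every $q$, and every $n$-dimensional lattice polytope $P\subseteq[0,q-2]^n$, the minimum distance of $\mathcal C_P$ is
$$(q-1)^n-L(P)(q-1)^{n-1}-2\tau(P)q^{n-3/2}+O_n\big(\Vol(P)q^{n-2}\big).$$
\end{Cor}

\section{Preliminaries}

Let $p$ be the characteristic, $k=\bar\F_q$, and $\T=(k^*)^n$. Constants implied by $O$ and $\ll$ depend only on $n$, unless a subscript says otherwise.

\subsection{Lattice polytopes and Minkowski length}
We write $[v_1,\dots,v_r]$ for a convex hull, $|P|$ for the number of lattice points of $P$, and $\w_v(P)=\max_P\langle\cdot,v\rangle-\min_P\langle\cdot,v\rangle$ for $v\in\R^n$. The volume $\Vol(P)$ is taken in the affine span of $P$ and normalized so that a unimodular simplex has volume $1$. We use the following facts from \cite{SS} and \cite[Section 2.3]{MSS}.
\begin{enumerate}
\item $L(P+Q)\geq L(P)+L(Q)$. So any $j$ summands of a maximal decomposition add up to a polytope of Minkowski length $j$.
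\item $|P|\leq(L(P)+1)^{\dim P}$.
\item If $L(P)=1$ and $\dim P\leq2$, then $P$ is a primitive segment, a unimodular triangle, or an exceptional triangle.
\end{enumerate}

The first part of the next lemma is well known, see \cite{BV}.

\begin{Lemma}\label{L:box}
After an affine unimodular map, an $n$-dimensional lattice polytope $P$ lies in the box $\Pi=\prod[0,w_i]$, where $w_i=\w_{e_i}(P)$,
$$1\leq w_1\leq\dots\leq w_n,\qquad w_1\cdots w_n\ll\Vol(P).$$
Moreover, $w_1\ll1$ or $w_n\ll L(P)$.
\end{Lemma}

\begin{proof}
By John's theorem $P$ lies in an ellipsoid of volume $\ll\Vol(P)$. The width function of this ellipsoid is a Euclidean norm for which $\Z^n$ has covolume $\ll\Vol(P)$. A Hermite-reduced basis for this norm gives the coordinates.

Rescale $\Pi$ to the unit cube. The image of $P$ has volume $\gg1$ and surface area at most $2n$, hence inradius $\gg1$. So $P$ contains a translate of $\varepsilon\Pi$ with $\varepsilon=\varepsilon(n)>0$. If $\varepsilon w_1\geq2$, this translate contains a lattice segment parallel to $e_n$ of length at least $\varepsilon w_n/3$.
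\end{proof}

\subsection{Monomial changes of variables}\label{S:monomial}
Affine unimodular maps correspond to monomial substitutions and multiplications by monomials, and they preserve $N_f$. In particular, if $\dim P_f=d$, then $N_f=(q-1)^{n-d}N_g$ for a polynomial $g$ in $d$ variables with an equivalent Newton polytope.

Let $\dim P_f=n$. Call $f$ {\it $p$-reduced} if the differences of its exponent vectors span $\F_p^n$, cf.\ \cite{AS2}. If $f$ is not $p$-reduced, then $f=g(x_1^p,x_2,\dots,x_n)$ after a monomial change. Here $N_g=N_f$, $\Vol(P_g)=\Vol(P_f)/p$, $L(P_g)\leq L(P_f)$, and $g$ is absolutely irreducible if $f$ is. So an estimate that is non-decreasing in $L(P_f)$ and $\Vol(P_f)$ needs to be proved only for $p$-reduced $f$.

\subsection{Mixed volume}
We normalize the mixed volume so that $V(P,\dots,P)=\Vol(P)$ when $\dim P=n$. It is multilinear, monotone, and translation invariant. By the BKK bound it is at least the number of isolated common zeros in $\T$ of $n$ polynomials with the given Newton polytopes.

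\begin{Lemma}\label{L:vol}
Let $P_1+\dots+P_r\subseteq P$ be lattice polytopes with $\dim P_i>0$ and $\dim P=n$. Then $\sum\Vol(P_i)\leq\Vol(P)$. In particular, $L(P)\leq\Vol(P)$.
\end{Lemma}

\begin{proof}
Let $d=\dim P_i$. Choose lattice segments $I_1,\dots,I_{n-d}$ in $P$ whose directions span a complement to the direction of $P_i$. The mixed volume $V(P_i,\dots,P_i,I_1,\dots,I_{n-d})$ is a positive integer multiple of $\Vol(P_i)$, and it is at most $V(P_i,P,\dots,P)$. Now sum over $i$.
\end{proof}

\begin{Lemma}\label{L:pairs}
Let $\dim P=n$, and let $f_1,\dots,f_r$ be pairwise non-associate irreducible Laurent polynomials over $k$ whose product is supported in a translate of $P$. Let $Z_i$ be the zero set of $f_i$ in $(\F_q^*)^n$. Then $\sum_{i<j}|Z_i\cap Z_j|\ll\Vol(P)q^{n-2}$.
\end{Lemma}

\begin{proof}
Use the coordinates of Lemma~\ref{L:box}, and let $\Delta=[0,e_1,\dots,e_n]\subseteq\Pi$. The closure in $k^n$ of $\{f_i=f_j=0\}\subset\T$ is empty or of pure dimension $n-2$. Its degree is at most $D_{ij}=V(P_{f_i},P_{f_j},\Delta,\dots,\Delta)$, so it has at most $D_{ij}q^{n-2}$ points in $\F_q^n$. Finally, $\sum D_{ij}\leq V(P,P,\Delta,\dots,\Delta)\leq\Vol(\Pi)\ll\Vol(P)$.
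\end{proof}

\subsection{Point counts and the Albanese variety}\label{S:alb}
Let $n\geq3$, let $f$ be absolutely irreducible with $\dim P_f=n$, and let $X\subset\T$ be its zero set. Let $\alpha\colon X\dashrightarrow A$ be the universal rational map to an abelian variety, and put $N(r)=|X(\F_{q^r})|$. We need three known results.

First, let $h$ be any Laurent polynomial in $s$ variables such that the convex hull $\Delta_h$ of $0$ and $P_h$ has dimension $s$. Adolphson and Sperber \cite{AS1} proved that the $L$-function of the exponential sums of $h$ over the torus has degree at most $\Vol(\Delta_h)$ in absolute value, and total degree at most $10^s\Vol(\Delta_h)$. (See \cite{WZ} for a better constant.) For $h=x_0f$ these sums equal $q^rN(r)-(q^r-1)^n$, and $\Vol(\Delta_h)=\Vol(P_f)$. So there are distinct $\gamma_j\in\mathbb C^*$ and integers $m_j$ with
\begin{equation}\label{e:AS}
N(r)=\sum m_j\gamma_j^r,\qquad \sum|m_j|\ll\Vol(P_f),\qquad \Big|\sum m_j\Big|\leq\Vol(P_f).
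\end{equation}

Second, Ghorpade and Lachaud \cite[Theorem 10.7 and Section 11]{GL} proved for arbitrary projective varieties an estimate which, applied to a projective closure of $X$, reads
\begin{equation}\label{e:GL}
N(r)=q^{r(n-1)}-q^{r(n-2)}\sum_{i=1}^{2\dim A}\beta_i^r+O_f(q^{r(n-2)}).
\end{equation}
Here the $\beta_i$ are the Frobenius eigenvalues of $A$, so $|\beta_i|=\sqrt q$. A power sum that is $O(R^r)$ has no term with base of modulus greater than $R$. Hence the terms of \eqref{e:AS} with $|\gamma_j|>q^{n-2}$ are exactly those displayed in \eqref{e:GL}, and
\begin{equation}\label{e:LW}
|N_f-q^{n-1}|\leq2(\dim A)\,q^{n-3/2}+O\big(\Vol(P_f)q^{n-2}\big).
\end{equation}

The third result is due to Igusa \cite{Ig} and Serre \cite{Se}. We recall the proof, since our $X$ is neither smooth nor complete.

\begin{Lemma}\label{L:Igusa}
The pullback $\alpha^*$ is injective on $H^0(A,\Omega^1_A)$.
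\end{Lemma}

\begin{proof}
The kernel $W_0$ is stable under the Cartier operator, so its annihilator is a restricted Lie subalgebra of $\operatorname{Lie}A$. Dividing by the corresponding group scheme gives an isogeny $\psi\colon A\to B$ of degree $p^{\dim A-\dim W_0}$ such that $\psi\alpha$ has zero differential. Then $\psi\alpha$ factors through the Frobenius isogeny $B^{(1/p)}\to B$, which has degree $p^{\dim A}$. By the universal property of $\alpha$ so does $\psi$. Hence $W_0=0$.
\end{proof}

\section{Exceptional triangles with $L(T_1+\dots+T_t)=t$}\label{S:tau}

In this section we prove Theorem~\ref{T:tau}. Reduction modulo $2$ and $3$ was used to study maximal decompositions in \cite{BGSW}. Here we apply it to the relations among the summands.

Let $T_1,\dots,T_t\subset\R^n$ be exceptional triangles with $L(T_1+\dots+T_t)=t$. Translate each of them so that its three vertices add up to zero.

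\begin{Lemma}\label{L:extra}
For each $i$ let $z_i$ be $0$, $-v_i/2$, or $(v_i'-v_i)/3$, where $v_i\neq v_i'$ are vertices of $T_i$. If $z=\sum z_i$ lies in $\Z^n$, then $z=0$.
\end{Lemma}

\begin{proof}
Let $v_i''$ be the third vertex. We have $-v_i/2=(v_i'+v_i'')/2$ and $(v_i'-v_i)/3=(2v_i'+v_i'')/3$. Adding $v_i$ gives $v_i/2$ and $(2v_i+v_i')/3$. So in each case $[0,v_i]+[0,z_i]\subseteq T_i$. Hence $\sum T_i$ contains $\sum[0,v_i]+[0,z]$, which has $t+1$ non-trivial summands unless $z=0$.
\end{proof}

\begin{Prop}\label{P:tau}
We have $3t\leq2n$.
\end{Prop}

\begin{proof}
Let $\Lambda_i\cong\Z^2$ be generated by the vertices of $T_i$, and let $\Lambda$ be the external direct sum of the $\Lambda_i$. Let $R$ be the kernel of the summation map $\Lambda\to\Z^n$. It is saturated, so its image $\bar R$ in $\Lambda/2\Lambda$ has dimension $\operatorname{rank}R\geq2t-n$. We show that $\dim\bar R\leq t/2$.

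The origin and the vertices of $T_i$ represent the four classes of $\Lambda_i/2\Lambda_i$. For $x\in\bar R$ let $\hat x\in\Lambda$ be the lift made of these representatives. Then $\sum\hat x_i\in2\Z^n$, so Lemma~\ref{L:extra} with $z_i=-\hat x_i/2$ gives $\hat x\in R$. In particular, the support $\{i:x_i\neq0\}$ of a non-zero $x\in\bar R$ has at least two elements.

For $x,y\in\bar R$ the vector $\frac12\big(\hat x+\hat y-\widehat{x+y}\big)$ lies in $R$. Its class $x*y\in\bar R$ has components
$$(x*y)_i=\begin{cases}0&\text{if $x_i=0$ or $y_i=0$,}\\ x_i&\text{if }x_i=y_i,\\ x_i+y_i&\text{otherwise.}\end{cases}$$
So the support of $x*y$ is the intersection of the supports of $x$ and $y$.

Let $0\neq x\in\bar R$ have support $S$ that is minimal under inclusion. We claim that no other non-zero $y\in\bar R$ is supported in $S$. Otherwise both $y$ and $x+y$ have support $S$. Then $a_i=\hat x_i$ and $b_i=\hat y_i$ are distinct vertices for $i\in S$, and $\sum_Sa_i=\sum_Sb_i=0$. Fix $j\in S$ and let $c_j=-a_j-b_j$. Then
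$$\frac{c_j-b_j}3+\sum_{i\in S\setminus\{j\}}\frac{b_i-a_i}3=-b_j\neq0,$$
which contradicts Lemma~\ref{L:extra}.

Consequently, if the support of $y\in\bar R$ meets $S$, then $x*y=x$, and this forces $y_i=x_i$ for all $i\in S$. So $\bar R$ is the direct sum of $\F_2x$ and the subspace of elements vanishing on $S$. Repeating this, we get a basis of $\bar R$ with disjoint supports, each of size at least two. Thus $2t-n\leq t/2$.
\end{proof}

\begin{Ex}\label{Ex:B}
Let $B=[e_1,e_2,-e_1-e_2]+[-e_1,e_3,e_1-e_3]$. Up to equivalence this is the polytope of \cite[Example 6.2]{MSS}, and $L(B)=2$. Here is a direct check. The lattice points $(x,y,z)$ of $B$ have the following values of $x$.
$$\begin{array}{c|ccc}
&y=-1&y=0&y=1\\ \hline
z=1&-1&0,\,1&0\\
z=0&-2,\,-1&-1,\,0,\,1&-1,\,0\\
z=-1&0&1,\,2&1
\end{array}$$
Suppose $Z\subseteq B$ is a sum of three primitive segments. None is parallel to $e_1$, since the six lattice points of $B\cap(B-e_1)$ have distinct pair sums. So $Z$ projects to a sum of three non-trivial segments in the square $|y|,|z|\leq1$. No two of these are parallel, since otherwise a sum of two segments would lie in a face of $B$ over a side of the square, and these faces are exceptional triangles. So the projection is a hexagon whose vertices are two opposite corners and the four midpoints of the sides. The $x$-coordinates over opposite corners add up to $0$, while those over $(y,z)=(\pm1,0)$ have negative sum. This contradicts the central symmetry of $Z$.
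\end{Ex}

\begin{proof}[Proof of Theorem~\ref{T:tau}]
The upper bound is Proposition~\ref{P:tau}. We have $L(P\times Q)=L(P)+L(Q)$, since every segment projects non-trivially to one of the factors. So the products $B^j$, $B^j\times[0,1]$, and $B^j\times T_0$ attain the bound for $n=3j$, $3j+1$, and $3j+2$.
\end{proof}

\section{Number of $\F_q$-zeros of irreducible polynomials with $\dim P_f\geq3$}\label{S:high}

We keep the notation of Section~\ref{S:alb} and put $P=P_f$, $L=L(P)$, $K=k(X)$, and $\cL=k\otimes\cL_P$. By \eqref{e:LW} we need to bound $\dim A$. We use the classical relation between differential forms on a hypersurface and the Koszul complex of its partial derivatives, cf.\ \cite[Chapter 6]{Di}.

Identify $E=\Z^n\otimes k$ with the span of the forms $dx_i/x_i$. If $f=\sum c_ax^a$, then $df=\sum c_ax^a\otimes a\in\cL\otimes E$. Since $\Omega^1_{K/k}=(K\otimes E)/K\,df$, every $\omega\in\Omega^1_{K/k}$ gives a well-defined element $df\wedge\omega$ of $K\otimes\bigwedge^2E$, which is zero only if $\omega=0$. Let $W\subset\Omega^1_{K/k}$ be the $k$-span of $\alpha^*H^0(A,\Omega^1_A)$ and of the forms $du/u$, where $u$ is a unit on the normalization of $X$.

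\begin{Lemma}\label{L:forms}
For $\omega\in W$, the element $df\wedge\omega$ is the restriction to $X$ of some $G\in\cL\otimes\bigwedge^2E$. In particular, $\dim A\leq\binom n2|P|$.
\end{Lemma}

\begin{proof}
Let $Y$ be the projective toric variety of $P$. It is Cohen--Macaulay, $H^0(Y,\cO(1))=\cL$, and $H^1(Y,\cO)=0$, see \cite{Da}. The section $f$ does not vanish identically on any orbit. So its zero scheme is the closure $\bar X$ of $X$, this scheme is Cohen--Macaulay, and $\cL\to H^0(\bar X,\cO(1))$ is onto.

Let $\Theta$ be the Poincar\'e residue of $f^{-1}\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}$. The coefficients of $df\wedge\omega$ are the functions $g\in K$ defined by $\omega\wedge\xi=g\Theta$, where $\xi$ runs over a basis of $\bigwedge^{n-2}E$. It suffices to show that $g$, viewed as a rational section of $\cO_{\bar X}(1)$, is regular at each point $z\in\bar X$ of codimension one.

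Such a point lies in $\T$ or in the orbit of a facet. In the first case put $t=1$. In the second case choose coordinates in which $P\subset\{a_1\geq0\}$ and the facet lies in $a_1=0$, and put $t=x_1$. In both cases $Y$ is smooth at $z$, the polynomial $f$ is a local equation of $\bar X$, and $t\Theta$ generates the dualizing sheaf of $\bar X$ at $z$.

The form $t\,\omega\wedge\xi$ is regular at the points of the normalization over $z$. If $\omega$ comes from $A$, this holds because $\alpha$ is defined in codimension one on a normal variety and $t\xi$ is regular. If $\omega=du/u$, then $\omega\wedge\xi$ is regular over $\T$ and has at most simple poles over the boundary, where $t$ vanishes. Regular top forms on the normalization are sections of the dualizing sheaf, by the conductor formula (see \cite{Li}). So $g\,t\Theta\in\cO_{\bar X,z}\,t\Theta$, as required. The last claim follows from Lemma~\ref{L:Igusa}.
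\end{proof}

\begin{Prop}\label{P:L1}
If $L=1$ and $f$ is $p$-reduced, then $W$ is spanned by the forms $dx_i/x_i$, and $A=0$.
\end{Prop}

\begin{proof}
Let $\omega\in W$ and take $G$ from Lemma~\ref{L:forms}. Since $df\wedge G$ vanishes on $X$, we have $df\wedge G=fH$ for some $H$ with Laurent polynomial coefficients. Comparing Newton polytopes gives $H\in\cL\otimes\bigwedge^3E$, and wedging with $df$ gives $df\wedge H=0$. Put $\tilde E=ke_0\oplus E$ and
$$\Phi=fe_0+df\in\cL\otimes\tilde E,\qquad \Gamma=e_0\wedge G+H\in\cL\otimes\textstyle\bigwedge^3\tilde E.$$
Then $\Phi\wedge\Gamma=e_0\wedge(fH-df\wedge G)+df\wedge H=0$.

The lattice points of $P$ have distinct pair sums. Indeed, if $a+b=c+d$ and $a\notin\{c,d\}$, then $P$ contains $a+[0,c-a]+[0,d-a]$, and $L\geq2$. Therefore the identity $\Phi\wedge\Gamma=0$ remains true when the monomials $x^a$, $a\in P\cap\Z^n$, are replaced by independent variables $y_a$.

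Since $f$ is $p$-reduced, the $n+1$ coordinates of $\Phi=\sum c_ay_a(e_0+a)$ are linearly independent linear forms. So the Koszul complex $(k[y]\otimes\bigwedge^\bullet\tilde E,\ \Phi\wedge)$ is exact in degrees less than $n+1$, in particular in degree $3$. As $\Gamma$ is linear in $y$, we get $\Gamma=\Phi\wedge(\eta+e_0\wedge\lambda)$ with constant $\eta\in\bigwedge^2E$ and $\lambda\in E$. Hence $G=f\eta-df\wedge\lambda$, and $\omega=-\lambda|_X$. This is the first claim.

Suppose $A\neq0$. By Lemma~\ref{L:Igusa}, some non-zero $\lambda\in E$ restricts to a form pulled back from $A$. Take an edge of $P$ with direction vector $u$, necessarily primitive, and a primitive vector $v$ in the relative interior of its inner normal cone. In coordinates with $v=e_1$ and $u=e_2$ we have $f\equiv c+c'x_2\pmod{x_1}$ with $cc'\neq0$, up to a monomial factor. So the closure of $X$ in $k\times(k^*)^{n-1}$ is smooth along $x_1=0$, and $x_1$ is a local parameter there. The form $\lambda|_X$ has no pole on this divisor, so its residue $\langle\lambda,v\rangle$ is zero. Such vectors $v$ generate $u^\perp\cap\Z^n$, hence $\lambda\in ku$.

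Thus all edge vectors of $P$ are proportional modulo $p$. Then no $2$-face is a unimodular triangle, so the $2$-faces are exceptional and $p=3$. The vertices of $P$ now lie in at most three classes modulo $3$. There are at least four vertices, so two are congruent, and $L\geq3$. This is a contradiction.
\end{proof}

\begin{Lemma}\label{L:genus}
In the coordinates of Lemma~\ref{L:box} we have $\dim A\leq(n-1)w_1w_n$.
\end{Lemma}

\begin{proof}
The functions $x_2,\dots,x_n$ form a transcendence basis of $K/k$. For $i\geq2$ let $K_i\subset\bar K$ be the algebraic closure of $k(x_j:j\neq1,i)$. Then $\bigcap K_i=k$. The field $KK_i=K_i(x_1,x_i)$ is the function field of a curve over $K_i$ of bidegree at most $(w_1,w_i)$, hence of genus at most $w_1w_i$. The point $\alpha\in A(K)$ maps this curve into a translate of an abelian subvariety $A_i$ of dimension at most $w_1w_i$. By Chow's rigidity theorem $A_i$ is defined over $k$. The image of $\alpha$ in $A/\sum A_i$ is rational over every $K_i$, so it is constant. Since $\alpha$ generates $A$, we get $A=\sum A_i$.
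\end{proof}

\begin{Th}\label{T:high}
Let $f$ be absolutely irreducible with Newton polytope $P$ of dimension $n\geq3$, and let $L=L(P)$. Then for every $q$
$$|N_f-q^{n-1}|\ll\sqrt{(L-1)\Vol(P)}\;q^{n-3/2}+\Vol(P)q^{n-2}.$$
In particular, $N_f\leq\frac{L+3}4\,q^{n-1}+O\big(\Vol(P)q^{n-2}\big)$.
\end{Th}

\begin{proof}
We may assume that $f$ is $p$-reduced. By \eqref{e:LW} and Proposition~\ref{P:L1}, it is enough to show that $(\dim A)^2\ll L\Vol(P)$. We use the two cases of Lemma~\ref{L:box}. If $w_n\ll L$, then Lemma~\ref{L:genus} and $n\geq3$ give
$$(\dim A)^2\ll w_1^2w_n^2\leq w_n\cdot w_1w_2w_n\ll L\Vol(P).$$
Now let $w_1\ll1$. A line contains at most $L+1$ lattice points of $P$, so $|P|\ll Lw_1\cdots w_{n-1}$. Multiplying the bounds of Lemmas~\ref{L:forms} and~\ref{L:genus} gives $(\dim A)^2\ll|P|\,w_n\ll L\Vol(P)$. The last claim follows by the inequality of arithmetic and geometric means.
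\end{proof}

\section{Number of $\F_q$-zeros of irreducible polynomials with $\dim P_f=2$}\label{S:curves}

Let $f\in\F_q[x^{\pm1},y^{\pm1}]$ be absolutely irreducible with $2$-dimensional Newton polygon $P$, and let $L=L(P)$. If $P$ has $I$ interior lattice points and $e$ primitive edges, the Hasse--Weil bound gives \cite[Proposition 2.1]{SS}
\begin{equation}\label{e:HW}
N_f\leq q+1+\floor{2I\sqrt q}-e.
\end{equation}
For small $q$ we need another estimate. Let $\rho$ be the largest real number such that $P$ contains a translate of $[0,\rho u]$ for some primitive $u\in\Z^2$. A longest chord in a given direction can be chosen to end at a vertex, so $\rho<L+1$.

\begin{Lemma}\label{L:rho}
Put $\|v\|=\w_v(P)$. There are lattice coordinates in which $a=\|e_1\|$ and $b=\|e_2\|$ have the following properties: $a$ is the least norm of a non-zero lattice vector, $a+b\leq3\rho$, $ab\leq3\Vol(P)$, and $\|(t,1)\|\leq\rho$ for some $t\in[-1,1]$.
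\end{Lemma}

\begin{proof}
Choose a basis $e_1,e_2$ realizing the successive minima $a\leq b$ of the norm. For primitive $u$, a supporting line of $P-P$ at its boundary point in direction $u$ gives a vector $v$ with $\langle u,v\rangle=1$ and $\|v\|\leq\rho$. So there are vectors
$$v_1=(1,s),\qquad v_2=(t,1),\qquad v_3=(r,r-1)$$
of norm at most $\rho$. Every lattice vector off the first axis has norm at least $b$. By convexity we may therefore take $|s|,|t|\leq1$ and $-1\leq r\leq2$.

Suppose $st\leq0$. Since $(1-st)e_1=v_1-sv_2$ and $(1-st)e_2=v_2-tv_1$,
\begin{equation}\label{e:basis}
\|e_1\|+\|e_2\|\leq\frac{2+|s|+|t|}{1+|st|}\,\rho\leq3\rho.
\end{equation}
Otherwise we may assume $s,t>0$, changing the sign of $e_1$ before choosing $v_3$. Put $e'=e_1+e_2$, so $\|e'\|\geq b$. If $1\leq r\leq2$, then $v_3=e_1+(r-1)e'$ and $v_2=(t-1)e_1+e'$, so \eqref{e:basis} applies to the basis $e_1,e'$. If $-1\leq r\leq0$, then $-v_3=e_2-re'$ and $v_1=(s-1)e_2+e'$, so it applies to $e_2,e'$. If $0<r<1$, the vectors $(1-r)v_1+sv_3$ and $rv_2-tv_3$ show that
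$$a\leq\frac{1-r+s}{1-r+rs}\,\rho\leq(2-r)\rho,\qquad b\leq\frac{r+t}{r+(1-r)t}\,\rho\leq(1+r)\rho.$$
In all cases $a+b\leq3\rho$. Finally, $P$ contains two triangles based on a chord of lattice length $\rho$, on opposite sides of it, whose lattice heights add up to at least $a$. So $\Vol(P)\geq a\rho\geq ab/3$.
\end{proof}

The auxiliary polynomial in the next proof is an explicit form of the construction of St\"ohr and Voloch \cite{SV} for the linear system $\langle1,x,y,xy\rangle$. When it vanishes on the curve, we show that this restricts the shape of $P$.

\begin{Prop}\label{P:SV}
For every $q$ we have $N_f\leq(L+1)q+108\Vol(P)$.
\end{Prop}

\begin{proof}
Assume that $f$ is $p$-reduced and use the coordinates of Lemma~\ref{L:rho}. Up to a monomial, $f$ is a polynomial of degree $a$ in $x$ and $b$ in $y$. It vanishes identically on no horizontal or vertical line, so $N_f\leq aq\leq bq$. It suffices to prove $N_f\leq\rho q+36ab$.

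Put $S=x^q-x$ and $T=y^q-y$. Let $f_1S+f_2T$ and $f_{11}S^2+f_{12}ST+f_{22}T^2$ be the linear and quadratic terms of the Taylor expansion of $f(x+S,y+T)=f^q$. Their sum lies in the ideal $J=(f)+(S,T)^3$. Hence so does the product of $f_1S+f_2T$ with $S$ or with $T$. Multiply the sum by $f_1f_2$ and subtract $(f_2f_{11}S+f_1f_{22}T)(f_1S+f_2T)$. This gives
$$G=f_1f_2(f_1S+f_2T)+DST\in J,\qquad D=f_1f_2f_{12}-f_2^2f_{11}-f_1^2f_{22}.$$

Suppose $f\nmid G$. Since $G\in J$, the curves $f=0$ and $G=0$ meet with multiplicity at least $3$ at each $\F_q$-zero of $f$. The bidegree of $G$ is at most $(q+3a,q+3b)$. B\'ezout's theorem on $\mathbb P^1\times\mathbb P^1$ gives $3N_f\leq(a+b)q+6ab$, so $N_f\leq\rho q+2ab$.

Suppose $f\mid G$, and let $C$ be the smooth projective model of $f=0$ over $k$. Expanding $G$ and dropping the coefficients that vanish on $C$, we get a relation
\begin{equation}\label{e:rel}
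\sum_{u\in U}c_u\,(x^{u_1}y^{u_2})^q=0\quad\text{on }C,\qquad U\subseteq\{0,1\}^2.
\end{equation}
Each $c_u$ has bidegree at most $(3a,3b)$, so each $c_u/c_{u'}$ has degree at most $6ab$ on $C$. As $f$ is $p$-reduced, $f_1$ and $f_2$ are non-zero on $C$. So $c_{11}=D$ and $c_{10}=f_1^2f_2-Dy$ do not both vanish, and $|U|\geq2$. The function $x^iy^j$ has degree $\|(-j,i)\|$ on $C$. If $|U|=2$, then \eqref{e:rel} gives $aq\leq6ab$, and we are done.

If $|U|\geq3$, then $U$ contains $(\epsilon,0)$ and $(\epsilon,1)$ for some $\epsilon\in\{0,1\}$. For $z\in C$ put
$$\xi_z=(-1)^\epsilon\ord_zx,\qquad\eta_z=(-1)^\epsilon\ord_zy,\qquad\delta_z=\min(\xi_z^+,|\eta_z|),$$
where $\xi^+=\max(\xi,0)$. The degree formula gives $\|(t,1)\|=\sum_z(\xi_z-t\eta_z)^+$ for rational $t$, and so for all real $t$. With $t$ as in Lemma~\ref{L:rho},
$$b-\rho\leq\sum_z\big(\xi_z^+-(\xi_z-|\eta_z|)^+\big)=\sum_z\delta_z.$$
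Let $\delta_z>0$. For one $u\in\{(\epsilon,0),(\epsilon,1)\}$, the order of $x^{u_1}y^{u_2}$ at $z$ is smaller by at least $\delta_z$ than the orders of the other three monomials. By \eqref{e:rel}, $\ord_z(c_u/c_{u'})\geq q\delta_z$ for some other $u'\in U$. There are at most six such pairs $(u,u')$, so $q\sum\delta_z\leq36ab$. Thus $N_f\leq bq\leq\rho q+36ab$.
\end{proof}

\begin{Th}\label{T:curves}
Suppose $P$ is not exceptional. If $q\geq288\Vol(P)$, then $N_f\leq\frac{L+3}4\,q+1$. For every $q$ we have $N_f\leq Lq+400\Vol(P)$.
\end{Th}

\begin{proof}
If $L=1$, then $I=0$. If $L\geq2$, then $2I\leq\Vol(P)$ by Pick's formula, and $I\leq(L+1)^2\leq9(L-1)^2$. In both cases $4I^2\leq18(L-1)^2\Vol(P)$, so the first claim follows from \eqref{e:HW}. For $q<288\Vol(P)$ use Proposition~\ref{P:SV}.
\end{proof}

\section{Number of $\F_q$-zeros of polynomials in $\cL_P$}\label{S:main}

\begin{proof}[Proof of Theorem~\ref{T:main}]
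Since $\tau\leq L\leq\Vol(P)$ and $N_P\leq q^n$, we may assume $q\geq16n^2$.

Let $0\neq f\in\cL_P$ have irreducible factors $f_1,\dots,f_r$ over $k$, listed with multiplicity and scaled so that each has a coefficient equal to $1$. Let $P_i$ be their Newton polytopes, let $L'=\sum L(P_i)$, and let $t$ be the number of exceptional $P_i$. Then $r\leq L'\leq L$. By Proposition~\ref{P:tau}, a sum of $n$ exceptional triangles has Minkowski length at least $n+1$. Grouping the triangles by $n$, we get $L\geq L'+\floor{t/n}$, and so
\begin{equation}\label{e:t}
t\leq n(L-L'+1).
\end{equation}

(1) If $f_i$ is not defined over $\F_q$, its $\F_q$-zeros are also zeros of a conjugate factor that is not associate to it. By Lemma~\ref{L:pairs} such factors contribute $O(\Vol(P)q^{n-2})$ zeros in total. We bound each of the other factors in $\dim P_i$ variables, as in Section~\ref{S:monomial}. If $\dim P_i=1$, then $N_{f_i}=(q-1)^{n-1}$. If $P_i$ is exceptional, then $N_{f_i}\leq q^{n-1}+2q^{n-3/2}$ by \eqref{e:HW}. The remaining factors are covered by Theorems~\ref{T:high} and~\ref{T:curves}. Adding the error terms by Lemma~\ref{L:vol}, we obtain
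$$N_f\leq L'q^{n-1}+2tq^{n-3/2}+O\big(\Vol(P)q^{n-2}\big).$$
If $L'=L$, replace each non-exceptional $P_i$ by a maximal decomposition in it. This gives a maximal decomposition in $P$, so $t\leq\tau$. If $L'<L$, then $2t\leq4n(L-L')\leq(L-L')\sqrt q$ by \eqref{e:t}. In both cases (1) follows.

(2) Among the six consecutive integers ending with $\floor{2\sqrt q}$, two satisfy $q+1+s\equiv0\pmod3$, and at least one of these is prime to $p$. For this $s$ there is an elliptic curve over $\F_q$ with $q+1+s$ points \cite[Theorem 4.1]{Wa}. It has a rational point of order $3$, so it has an equation $y^2+a_1xy+a_3y=x^3$ with $a_3\neq0$. The Newton polygon of this equation is exceptional, and exactly three points of the curve lie outside the torus. So every exceptional triangle in $\R^n$ is the Newton polytope of a polynomial with at least $(q+2\sqrt q-8)(q-1)^{n-2}$ zeros.

Take a maximal decomposition with $\tau$ exceptional summands, and choose such a polynomial for each of them. Shrink every other summand to a primitive segment, with direction vector $u$ say, and choose a binomial $x^u-c$ with $c\in\F_q^*$. Fewer than $q-1$ of the segments share a direction, so the binomials can be taken pairwise non-associate. No two of the triangles are translates, since $L(2T_0)\geq3$. The product of these $L$ polynomials lies in $\cL_P$ up to a monomial. If $Z_i$ are their zero sets, it has at least $\sum|Z_i|-\sum_{i<j}|Z_i\cap Z_j|$ zeros. Now (2) follows from Lemma~\ref{L:pairs} and $L\leq\Vol(P)$.

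(3) Let $r<L$ and $q\geq288\Vol(P)$. Repeat the proof of (1) using the bounds with coefficient $(L(P_i)+3)/4$. By \eqref{e:t} we have $t\leq2n(L-r)$, so
$$\frac{N_f}{q^{n-1}}\leq r+\frac{L-r}4+\frac{4n(L-r)}{\sqrt q}+O\Big(\frac{\Vol(P)}q\Big).$$
Once $q/\Vol(P)$ is large in terms of $n$, the right side is at most $r+(L-r)/2\leq L-\frac12$. On the other hand, (2) applies, and both $N_P$ and $L(q-1)^{n-1}$ are at least $Lq^{n-1}-O(\Vol(P)q^{n-2})>(L-\frac12)q^{n-1}$.
\end{proof}

\section{Number of $\F_q$-zeros of polynomials in $\cL_P$ when $n=3$}\label{S:three}

We first remove the restriction $p>41$ from \cite[Theorem 5.5]{MSS}. There it comes from Whitney's analysis of singularities \cite{Wh}, which the following lemma replaces.

\begin{Lemma}\label{L:isolated}
Let $P=P_f\subset\R^3$ be $3$-dimensional with $L(P)=1$. If the surface $X=\{f=0\}\subset\T$ is singular along a curve, then $P$ has lattice width one.
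\end{Lemma}

\begin{proof}
To each point $z$ of the smooth projective model of the curve attach $v_z=(\ord_zx_i)\in\Z^3$. These vectors add up to zero and are not all zero. Let $v_z\neq0$, and let $F$ be the face of $P$ on which $v_z$ is minimal. The lowest order terms at $z$ of the equations $f=x_i\partial_if=0$ give an affine dependence modulo $p$ among the lattice points of $F$. So $F$ is an exceptional facet.

Two exceptional facets share at most one vertex, since otherwise their third vertices would be congruent modulo $3$. Three such facets would therefore contain at least nine lattice points, while $|P|\leq8$. As $\sum v_z=0$, there are exactly two, they are parallel, and they contain all lattice points of $P$. Write them as $T_0\times\{0\}$ and $T'\times\{h\}$, and suppose $h\geq2$.

Let $a,b,c$ be the vertices of $T_0$. For $0\leq i\leq j<h$, the points
$$ib+jc,\qquad(h-i)a+(j-i)c,\qquad(h-j)a+(h-j+i)b$$
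are congruent modulo $h$, and their coefficient sums add up to $3h$. So one of them lies in $(h-1)T_0$, unless $(i,j)=(h/3,2h/3)$. By the symmetry between $b$ and $c$, the lattice points of $(h-1)T_0$ miss at most two classes modulo $h$. The four lattice points of $T'$ are distinct modulo $h$. So $u+v\in h\Z^2$ for some lattice points $u\in(h-1)T_0$ and $v\in T'$. Then $((u+v)/h,1)$ is a ninth lattice point of $P$, a contradiction.
\end{proof}

\begin{Th}\label{T:Whitney}
If $P=P_f\subset\R^3$ is $3$-dimensional and $L(P)=1$, then in any characteristic
$$N_f\leq(q-1)^2+(\Vol(P)-2)q+2.$$
\end{Th}

\begin{proof}
We may assume that $f$ is $p$-reduced. If $P$ has width one, the bound is proved in \cite[Proposition 5.1 and proof of Theorem 5.5]{MSS} without using the characteristic. So, by Lemma~\ref{L:isolated}, we may assume that the smooth locus $U\subseteq X$ has finite complement. As in \cite{Wh}, we use the trace formula. All cohomology is taken over $k$ with coefficients in $\Q_\ell$, $\ell\neq p$.

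The surface $\bar X$ from Lemma~\ref{L:forms} is Cohen--Macaulay. It is smooth at the generic points of its boundary, because the truncation of $f$ to each facet is irreducible. So $\bar X$ is normal.

By Proposition~\ref{P:L1}, a smooth projective surface containing $U$ has trivial Albanese variety. Hence $\operatorname{Pic}U$ is finitely generated. The group $M=\cO(U)^*/k^*$ is free of finite rank, and $u\mapsto du/u$ embeds $M/pM$ in $W$. Logarithmic forms are fixed by the Cartier operator, so independence over $\F_p$ implies independence over $k$. Thus $\operatorname{rank}M\leq\dim W\leq3$, and $x_1,x_2,x_3$ form a basis of $M\otimes\Q$. The Kummer sequence now gives $H^1(U)=\Q_\ell(-1)^3$. By Poincar\'e duality, $H^3_c(X)=H^3_c(U)$ has dimension $3$, with Frobenius eigenvalue $q$.

Next, $H^4_c(X)=\Q_\ell(-2)$. Also $H^0_c(X)=H^1_c(X)=0$, since $\T$ and $\T\setminus X$ are smooth affine threefolds. The Euler characteristic of $X$ is the sum $\sum m_j$ in \eqref{e:AS}. So $\dim H^2_c(X)\leq\Vol(P)+2$.

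The boundary $\partial X=\bar X\setminus X$ has one irreducible component for each facet of $P$. Two components meet exactly when the facets share an edge, and then in one rational point that lies on no other component. By Euler's formula the dual graph has first Betti number at least $3$. So the eigenvalue $1$ occurs at least three times in $H^1(\partial X)$. It does not occur in $H^1(\bar X)$, which embeds in $H^1(U)$ by normality. By the exact sequence $H^1(\bar X)\to H^1(\partial X)\to H^2_c(X)$, it occurs at least three times in $H^2_c(X)$. The other eigenvalues there have modulus at most $q$ by Deligne's theorem. Therefore
$$N_f\leq q^2-3q+3+(\Vol(P)-1)q,$$
which is the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:three}]
The case $q=2$ is trivial. Let $q\geq3$, and suppose first that $f=f_1\cdots f_L$ over $k$. Expand $f_i$ in a basis of $k$ over $\F_q$ and replace it by a non-zero component. If that component is a monomial, use any binomial supported in $P_{f_i}$ instead. No $\F_q$-zero is lost, so we may assume that all $f_i$ are defined over $\F_q$. Put $P_i=P_{f_i}$ and $\varepsilon_i=N_{f_i}-(q-1)^2$. By \eqref{e:HW} and Theorem~\ref{T:Whitney},
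$$\varepsilon_i\leq\begin{cases}(q-1)(m-1)&\text{if $P_i$ is exceptional,}\\ \Vol(P_i)q-2(q-1)&\text{if }\dim P_i=3,\\ 0&\text{otherwise.}\end{cases}$$
We must show that $\sum\varepsilon_i\leq2(q-1)(m-1)$.

Suppose some $P_i$ is exceptional. By the computer-assisted results \cite[Theorem 3.9 and Proposition 4.2]{MSS}, at most one other summand has four or more lattice points, and it is exceptional or a tetrahedron of volume $2$. Since $2\leq(q-1)(m-1)$, the claim follows.

Suppose no $P_i$ is exceptional. We may assume that some $P_i$ is $3$-dimensional. Adding a summand $R$ to a $3$-dimensional lattice polytope $Q$ increases the volume by at least $3V(Q,Q,R)+V(R,R,R)$, and $V(Q,Q,R)\geq1$. So the volumes of the $3$-dimensional summands add up to at most $\Vol(P)-3(L-1)$. By \eqref{e:threshold}, $\sum\varepsilon_i\leq2m(q-1)-2(q-1)$.

Now let $q$ be large, and let $f$ have fewer than $L$ factors. We show that $N_f\leq L(q-1)^2$. By \eqref{e:threshold}, $\Vol(P)\leq3L+4\sqrt q$. We first reduce to the case
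\begin{equation}\label{e:split}
f=h(x_3)\,g,\qquad h\in\F_q[x_3],\quad h(0)\neq0,\quad\deg h=s,\quad\Vol(P_g)\ll\sqrt q.
\end{equation}
If $\Vol(P)\leq8\sqrt q$, take $h=1$. Otherwise, in the coordinates of Lemma~\ref{L:box}, we have $\Vol(P)\leq6L\leq18w_3$, and so $w_1,w_2\ll1$. Take $h$ of the largest possible degree. Then $g$ vanishes identically on no plane $x_3=c$ with $c\in\F_q^*$, so $N_f\leq(s+w_1+w_2)(q-1)^2$. We are done unless $L-s<w_1+w_2\ll1$. In that case, if $\dim P_g=3$, then $\Vol(P_g)\leq\Vol(P)-3s\ll\sqrt q$. If $\dim P_g\leq2$, then $L(P_g)\leq L-s$ bounds $|P_g|$, and hence $\Vol(P_g)$. This gives \eqref{e:split}.

Put $L_g=L(P_g)\leq L-s$. If $\dim P_g\leq1$, then $N_g\leq L_g(q-1)^2$. The same holds if $g$ has fewer than $L_g$ factors, by Theorem~\ref{T:main}(3) in dimension $\dim P_g$. In the remaining case $f$ has $s+L_g<L$ factors, and Theorem~\ref{T:main}(1) gives $N_g\leq(L_g+1)(q-1)^2$ for large $q$. In every case $N_f\leq s(q-1)^2+N_g\leq L(q-1)^2$.
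\end{proof}

\begin{Rem}\label{R:floor}
For the polynomials of Example~\ref{Ex:b}, the conclusion of Theorem~\ref{T:three} holds if and only if \eqref{e:threshold} does, so the threshold is sharp for this family. In particular, the same $m$ must appear in the hypothesis and in the conclusion. The statement of \cite[Theorem 1.5]{MSS} has $2\sqrt q$ in the former and $\floor{2\sqrt q}$ in the latter. For $q=61$ and $b=30$ its hypotheses hold, but $N_f=5310$, while the right side of \eqref{e:MSS} is $5280$.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{AS1} A. Adolphson and S. Sperber, \emph{Newton polyhedra and the degree of the $L$-function associated to an exponential sum}, Invent. Math. 88 (1987), 555--569.

\bibitem{AS2} A. Adolphson and S. Sperber, \emph{Exponential sums nondegenerate relative to a lattice}, Algebra Number Theory 3 (2009), no.~8.

\bibitem{BV} I. B\'ar\'any and A. Vershik, \emph{On the number of convex lattice polytopes}, Geom. Funct. Anal. 2 (1992), 381--393.

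\bibitem{BGSW} O. Beckwith, M. Grimm, J. Soprunova, and B. Weaver, \emph{Minkowski length of 3D lattice polytopes}, Discrete Comput. Geom. 48 (2012), 1137--1158.

\bibitem{CM} A. Cafure and G. Matera, \emph{Improved explicit estimates on the number of solutions of equations over a finite field}, Finite Fields Appl. 12 (2006), 155--185.

\bibitem{Da} V. I. Danilov, \emph{The geometry of toric varieties}, Russian Math. Surveys 33 (1978), 97--154.

\bibitem{Di} A. Dimca, \emph{Singularities and Topology of Hypersurfaces}, Springer, 1992.

\bibitem{GL} S. R. Ghorpade and G. Lachaud, \emph{\'Etale cohomology, Lefschetz theorems and number of points of singular varieties over finite fields}, Mosc. Math. J. 2 (2002), 589--631; corrected version arXiv:0808.2169.

\bibitem{Ha} J. P. Hansen, \emph{Toric surfaces and error-correcting codes}, in Coding Theory, Cryptography and Related Areas, Springer, 2000, 132--142.

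\bibitem{Ig} J. Igusa, \emph{A fundamental inequality in the theory of Picard varieties}, Proc. Nat. Acad. Sci. USA 41 (1955), 317--320.

\bibitem{LW} S. Lang and A. Weil, \emph{Number of points of varieties in finite fields}, Amer. J. Math. 76 (1954), 819--827.

\bibitem{Li} J. Lipman, \emph{Dualizing sheaves, differentials and residues on algebraic varieties}, Ast\'erisque 117 (1984).

\bibitem{LS} J. Little and H. Schenck, \emph{Toric surface codes and Minkowski sums}, SIAM J. Discrete Math. 20 (2006), 999--1014.

\bibitem{MSS} K. Meyer, I. Soprunov, and J. Soprunova, \emph{$\F_q$-zeros of sparse trivariate polynomials and toric 3-fold codes}, arXiv:2105.10071.

\bibitem{Se} J.-P. Serre, \emph{Quelques propri\'et\'es des vari\'et\'es ab\'eliennes en caract\'eristique $p$}, Amer. J. Math. 80 (1958), 715--739.

\bibitem{Sl} K. Slavov, \emph{Improved Lang--Weil bounds for a geometrically irreducible hypersurface over a finite field}, arXiv:2105.14868.

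\bibitem{SS} I. Soprunov and J. Soprunova, \emph{Toric surface codes and Minkowski length of polygons}, SIAM J. Discrete Math. 23 (2009), 384--400.

\bibitem{SV} K.-O. St\"ohr and J. F. Voloch, \emph{Weierstrass points and curves over finite fields}, Proc. London Math. Soc. 52 (1986), 1--19.

\bibitem{WZ} D. Wan and D. Zhang, \emph{Betti number bounds for varieties and exponential sums}, arXiv:2501.12623.

\bibitem{Wa} W. C. Waterhouse, \emph{Abelian varieties over finite fields}, Ann. Sci. \'Ecole Norm. Sup. 2 (1969), 521--560.

\bibitem{Wh} J. Whitney, \emph{A bound on the minimum distance of three dimensional toric codes}, Ph.D. thesis, University of California, Irvine, 2010.

\end{thebibliography}

\end{document}
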